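\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Dm}{\mathscr D(\mu)}
\newcommand{\Mz}{\mathscr M_z}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Subnormal Cauchy duals]{Subnormal Cauchy duals of shifts on\\ de Branges-Rovnyak and Dirichlet-type spaces}
\author{Claude}
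\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all scalar de Branges-Rovnyak spaces with normalized kernel on which the shift has a subnormal Cauchy dual. In finite rank, a sufficient condition of Chavan, Ghara and Reza turns out to be necessary. We then solve the Cauchy dual subnormality problem on the Dirichlet-type space $\mathscr D(\mu)$ for every measure $\mu$ that has a singular part or fails Szeg\H o's condition: the Cauchy dual is subnormal exactly when $\mu$ is carried by two antipodal points. For rational densities we give a finite criterion, and show that subnormality allows at most two poles in the disc. The criterion produces non-constant densities with subnormal Cauchy dual, such as $(4-2\cos\theta)/(5-4\cos\theta)$.
\end{abstract}
\maketitle

\section{Cauchy duals of cyclic $2$-isometries}

The \emph{Cauchy dual} of a left-invertible Hilbert space operator $T$ is $T'=T(T^*T)^{-1}$, a notion due to Shimorin \cite{S}. It often turns expansive operators into contractions with good positivity properties. Athavale showed that the Cauchy dual of a completely hyperexpansive weighted shift is subnormal \cite{At}, and Shimorin showed that the Cauchy dual of a concave operator is hyponormal \cite{S1}. The Cauchy dual subnormality problem (CDSP), which goes back to \cite[Question 2.11]{Ch}, asks when $T'$ is subnormal if $T$ is a \emph{$2$-isometry}, that is, if $I-2T^*T+T^{*2}T^2=0$. Positive results for several classes are in \cite{ACJS,BS}. The first counterexamples appeared in \cite{ACJS}, and the first cyclic ones in \cite{ACJS1}.

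Let $m$ be normalized arc length on the unit circle $\T$, and let $dA$ be normalized area measure on the unit disc $\D$. For a finite positive Borel measure $\mu$ on $\T$ with Poisson integral $P[\mu]$, the \emph{Dirichlet-type space} $\Dm$ consists of the functions $f\in H^2$ with
\[
\|f\|^2=\|f\|_{H^2}^2+\int_\D|f'|^2P[\mu]\,dA<\infty .
\]
By Richter's theorem \cite{R}, the operators $\Mz$ of multiplication by $z$ on these spaces model all cyclic analytic $2$-isometries. This led Chavan, Ghara and Reza \cite{CGR} to the following form of the problem.

\begin{problem*}[CDSP]
For which $\mu$ is the Cauchy dual of $\Mz$ on $\Dm$ subnormal?
\end{problem*}

Two positive families were known: the multiples of $m$, by \cite{At}, and the measures carried by a pair $\{\zeta,-\zeta\}$, by \cite[Theorem 2.4]{CGR}. Khasnis and Sholapurkar \cite{KS} showed that $\delta_1+\delta_i$ is a counterexample. They asked for the classification of all finitely supported measures, and suggested that only antipodal supports occur. Khasnis, Phatak and Sholapurkar \cite{KPS} confirmed this for sums of two unit masses. (As we recall, later work of this group also gives a negative answer for three equally spaced atoms.) The proofs in \cite{KS,KPS} compute a de Branges-Rovnyak symbol for $\Dm$ and apply the main theorem of \cite{CGR}.

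In this paper we sharpen that theorem, and we settle CDSP for all measures that are not absolutely continuous. We also show that the two known families do not exhaust the solutions.

\section{Main Results}

Let $\mathcal E$ be a separable Hilbert space, and let $\mathcal S(\mathcal E,\C)$ be the class of holomorphic functions $B$ on $\D$ whose values are contractions from $\mathcal E$ to $\C$. The \emph{de Branges-Rovnyak space} $\mathcal H(B)$ has reproducing kernel $(1-B(z)B(w)^*)/(1-z\overline w)$. For rational $B$ with simple poles, \cite[Theorem 2.1]{CGR} characterizes the subnormality of $\Mz'$ by the positivity of infinitely many infinite matrices. Our first result needs no assumption on the form of $B$, and it lists the symbols.

\begin{theorem}\label{thm-HB}
Let $B\in\mathcal S(\mathcal E,\C)$ with $B(0)=0$, and assume that $\Mz$ is bounded on $\mathcal H(B)$. Then $\Mz'$ is subnormal if and only if there is a finite positive measure $\sigma$ on $\D$ such that
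\begin{equation}\label{eq-sigma}
B(z)B(w)^*=z\overline w\int_\D\frac{d\sigma(\lambda)}{(1-z\overline\lambda)(1-\overline w\lambda)},\qquad z,w\in\D.
\end{equation}
If $\dim\mathcal E=k<\infty$, then such a $\sigma$ is a sum of at most $k$ point masses. In particular, $B$ must then be rational with simple poles.
\end{theorem}

\begin{corollary}\label{cor-orth}
In Theorem \ref{thm-HB}, suppose that $B=(p_1,\dots,p_k)/\prod_{r=1}^k(z-\alpha_r)$, where the $p_j$ are polynomials of degree at most $k$ and $\alpha_1,\dots,\alpha_k\in\C\setminus\overline\D$ are distinct. Then $\Mz'$ is subnormal if and only if
\[
\sum_{j=1}^kp_j(\alpha_r)\overline{p_j(\alpha_t)}=0,\qquad 1\leqslant r\ne t\leqslant k.
\]
\end{corollary}

Sufficiency is \cite[Corollary 2.3]{CGR}. Necessity was obtained in \cite[Corollary 4.3]{CGR} under extra assumptions on the products $\alpha_r\overline\alpha_t$.

We now turn to CDSP itself.

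\begin{theorem}\label{thm-sing}
If the Cauchy dual of $\Mz$ on $\Dm$ is subnormal, then one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\mu=c_1\delta_\zeta+c_2\delta_{-\zeta}$ for some $\zeta\in\T$ and $c_1,c_2\geqslant0$;
\item $d\mu=|\gamma|^{-2}dm$ for some outer function $\gamma\in\Dm$.
\end{enumerate}
Consequently, if $\mu$ is not of the form $h\,dm$ with $\log h\in L^1(m)$, then $\Mz'$ is subnormal if and only if \textup{(a)} holds.
\end{theorem}

In particular, this solves \cite[Problem 1]{KS} for any number of atoms and any masses.

In case (b) we can go much further when the density is rational. Let $h\not\equiv0$ be a rational function that is finite and nonnegative on $\T$. Its \emph{order} $N$ is the number of its poles in $\D$, counted with multiplicity. With $P_+$ denoting the Riesz projection, put
\[
\varphi=\tfrac12\hat h(0)+\sum_{k\geqslant1}\hat h(k)z^k,\qquad \chi=1-z\varphi',\qquad \psi=\frac{\chi-h}{zh},
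\]
\begin{equation}\label{eq-Lambda}
\Lambda g=\chi g+z\big(P_+(hg)\big)'.
\end{equation}
Call $h$ \emph{admissible} if $h>0$ on $\T$ and every pole $p$ of $\psi$ in $\D$ is simple, with real residue $\beta_p>-1$. For admissible $h$, let $\gamma$ be the outer function with $|\gamma|^{-2}=h$ on $\T$ and $\gamma(0)>0$, and set
\begin{equation}\label{eq-omega}
\omega(z)=|\gamma(z)|^2\prod_p\Big|\frac{z-p}{1-\overline pz}\Big|^{2\beta_p}.
\end{equation}

\begin{theorem}\label{thm-rat}
Let $d\mu=h\,dm$ with $h$ as above, of order $N$. The Cauchy dual of $\Mz$ on $\Dm$ is subnormal if and only if $N\leqslant2$, $h$ is admissible, and
\begin{equation}\label{eq-gram}
\int_\D\Lambda z^i\,\overline{\Lambda z^j}\,\omega\,dA=\inp{z^i}{z^j}_{\Dm},\qquad 0\leqslant i,j<N.
\end{equation}
In this case $\Mz'$ is unitarily equivalent to multiplication by $z$ on the Bergman space with weight $\omega$.
\end{theorem}

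For example, a non-constant trigonometric polynomial is never admissible, since $\psi$ then has residue $-1$ at $0$. In order one the criterion is a single equation, and this equation has solutions. Write $P_r(\zeta)=(1-r^2)/|1-r\zeta|^2$.

\begin{theorem}\label{thm-new}
Up to rotation, every admissible density of order one has the form $h=c+tP_r$ with $0<r<1$, $c>0$ and $t\in\mathbb R\setminus\{0\}$. Let $h>0$ be of this form, let $d\mu=h\,dm$, let $b\in(0,1)$ be the root of $c(r-b)(1-rb)=t(1-r^2)b$, and put
\begin{equation}\label{eq-beta}
\beta=\frac{r-b}{1-b^2}\Big(\frac{r-b}{1-r^2}-\frac{1-rb}{cr}\Big).
\end{equation}
\begin{enumerate}[\upshape(i)]
\item $\Mz'$ is subnormal if and only if $\beta>-1$ and
\begin{equation}\label{eq-mass}
\frac b{cr}\int_\D|z|^{2/c-2}\Big|\frac{z-b}{1-bz}\Big|^{2\beta}\Big|\frac{1-rz}{1-bz}\Big|^2dA(z)=1.
\end{equation}
\item Whenever $0<c<1-r^2$, there is a $t>0$ for which $\Mz'$ is subnormal.
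\item If $c=1/2$ and $r^2<1/2$, then $t=r^2/(1-2r^2)$ is such a value.
\end{enumerate}
\end{theorem}

The choice $r=1/2$ in (iii) gives $h(e^{i\theta})=(4-2\cos\theta)/(5-4\cos\theta)$.

\begin{remark}
These results fall short of a full solution of CDSP in two respects. We do not classify the non-rational densities in Theorem \ref{thm-sing}(b), and we do not decide whether \eqref{eq-gram} has a solution of order two. We know of no example of either kind.
\end{remark}

The paper is organized as follows. Section 3 proves Theorem \ref{thm-HB} and Corollary \ref{cor-orth}. Section 4 proves Theorem \ref{thm-sing} by operator-theoretic arguments that require no computation of symbols. In Section 5 we show that, for rational $h$, the measure representing $\Mz'$ solves a first order differential equation, and we deduce Theorem \ref{thm-rat}. Section 6 contains the proof of Theorem \ref{thm-new}.

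\section{Subnormal Cauchy duals in de Branges-Rovnyak spaces}

Let $\mathscr H$ be a Hilbert space of holomorphic functions on $\D$ whose reproducing kernel satisfies $\kappa(z,0)=1$. Assume that $\mathscr H$ is invariant under $T=\Mz$ and under the backward shift $Lf=(f-f(0))/z$, and that $T^*T\geqslant I$. These assumptions hold for the spaces in Theorem \ref{thm-HB}, on which $L$ is a contraction \cite{AM}, and for $\Dm$ \cite{R}. Throughout, $S=T'$, and $P^2(\nu)$ is the closure of the polynomials in $L^2(\nu)$. The next lemma is essentially contained in \cite[Theorem 3.3]{CGR}.

\begin{lemma}\label{lem-model}
We have $\inp f{S^n1}=\hat f(n)$ for $f\in\mathscr H$ and $n\geqslant 0$. The operator $S$ is subnormal if and only if there is a probability measure $\nu$ on $\overline\D$ such that
\begin{equation}\label{eq-nu}
\kappa(z,w)=\int\frac{d\nu(\lambda)}{(1-z\overline\lambda)(1-\overline w\lambda)},\qquad z,w\in\D.
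\end{equation}
In this case $\int\lambda^nd\nu=0$ for $n\geqslant1$, and $US^n1=\lambda^n$ defines a unitary $U:\mathscr H\to P^2(\nu)$ that carries $S$ to multiplication by the variable.
\end{lemma}

\begin{proof}
The range of $T$ is $\{1\}^\perp$. Both $S^*$ and $L$ are left inverses of $T$ that annihilate $1$, so $S^*=L$. This gives the first claim. Hence $1$ is cyclic for the contraction $S$, and $\kappa(\cdot,w)=\sum_n\overline w^nS^n1$. Therefore \eqref{eq-nu} says that $\inp{S^j1}{S^k1}=\int\lambda^j\overline\lambda^kd\nu$ for all $j,k$. By the model for cyclic subnormal operators \cite[Chapter II]{Co}, such a $\nu$ exists exactly when $S$ is subnormal. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-HB}]
Let $\nu$ be a probability measure on $\overline\D$ with $\int\lambda^nd\nu=0$ for $n\geqslant1$, and let $\kappa_\nu$ be the right side of \eqref{eq-nu}. Divide the identity
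\[
1-z\overline w=(1-z\overline\lambda)+(1-\overline w\lambda)-(1-z\overline\lambda)(1-\overline w\lambda)-(1-|\lambda|^2)z\overline w
\]
by $(1-z\overline\lambda)(1-\overline w\lambda)$ and integrate. This gives
\begin{equation}\label{eq-key}
1-(1-z\overline w)\kappa_\nu(z,w)=z\overline w\int\frac{(1-|\lambda|^2)\,d\nu(\lambda)}{(1-z\overline\lambda)(1-\overline w\lambda)}.
\end{equation}
If $S$ is subnormal, then \eqref{eq-sigma} follows with $d\sigma=(1-|\lambda|^2)d\nu$.

Conversely, assume \eqref{eq-sigma}. Since $\|B(z)\|\leqslant1$, Fatou's lemma shows that
\[
\varrho(\zeta)=1-\int_\D\frac{d\sigma(\lambda)}{|1-\zeta\overline\lambda|^2}\geqslant0,\qquad\zeta\in\T.
\]
Integrating over $\T$, we see that $d\nu_0=(1-|\lambda|^2)^{-1}d\sigma$ is a finite measure. By the Poisson formula, $\nu=\nu_0+\varrho\,m$ is a probability measure with $\int\lambda^nd\nu=0$ for $n\geqslant1$. By \eqref{eq-key}, $\kappa_\nu$ is the kernel of $\mathcal H(B)$, so $S$ is subnormal.

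Finally, the Taylor coefficients of the right side of \eqref{eq-sigma} form the Gram matrix of the monomials in $L^2(\sigma)$. If $\dim\mathcal E=k$, this matrix has rank at most $k$. Then a nonzero polynomial of degree at most $k$ vanishes $\sigma$-almost everywhere, so $\sigma$ has at most $k$ points in its support. By \eqref{eq-sigma}, the components of $B$ lie in the span of the corresponding functions $z/(1-z\overline\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-orth}]
Let $q=\prod_r(z-\alpha_r)$. Since $B(0)=0$, partial fractions give
\[
B(z)=\sum_{r=1}^k\frac{z}{1-z/\alpha_r}\,v_r,\qquad v_r=-\frac{(p_1(\alpha_r),\dots,p_k(\alpha_r))}{\alpha_r^2\,q'(\alpha_r)}.
\]
The functions $z/(1-z\overline\lambda)$, $\lambda\in\D$, are linearly independent. Hence \eqref{eq-sigma} holds with a finitely supported $\sigma$ if and only if the matrix $(v_rv_t^*)_{r,t}$ is diagonal.
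\end{proof}

\section{Dirichlet-type spaces associated with measures having a singular part}

From now on $T=\Mz$ acts on $\Dm$. We use the following facts from \cite{R} and \cite[Section 2]{RS}. The operator $T$ is a $2$-isometry, and the polynomials are dense in $\Dm$. Each $f\in\Dm$ has a radial limit $f(\zeta)$ at $\mu$-almost every $\zeta$. For $\mu$-almost every $\zeta$, the function $(f-f(\zeta))/(z-\zeta)$ belongs to $H^2$. Finally, $\|zf\|^2-\|f\|^2=\int|f|^2d\mu$.

Let $X:\Dm\to L^2(\mu)$ be the boundary value map, and put $\Delta=T^*T-I=X^*X$. Then
\begin{equation}\label{eq-alg}
T^*\Delta T=\Delta,\qquad T=S(I+\Delta),\qquad S^*S=(I+\Delta)^{-1},\qquad S^*T=I.
\end{equation}

\emph{In this section we assume that $S$ is subnormal.} We take $\nu$ and $U$ from Lemma \ref{lem-model}, and write $z$ for the variable in $L^2(\nu)$. For $g\in\Dm$ define
\[
Jg=Ug-\overline z\,UTg\in L^2(\nu).
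\]

\begin{lemma}\label{lem-J}
For $g\in\Dm$ and $c\in\C$, we have $Jg-c\overline z\perp P^2(\nu)$ and
\[
\|Jg-c\overline z\|_{L^2(\nu)}=\|S(\Delta Tg-c)\|.
\]
\end{lemma}

\begin{proof}
Put $y=Tg$. For $f\in\Dm$ we have $\inp{\overline zUy}{Uf}=\inp y{Sf}=\inp gf$. Thus $Ug$ is the projection of $\overline zUy$ onto $P^2(\nu)$. It follows that $Jg\perp P^2(\nu)$ and $\|Jg\|^2=\|Sy\|^2-\|g\|^2$. Also $\overline z\perp P^2(\nu)$ by Lemma \ref{lem-model}.

By \eqref{eq-alg}, $\|g\|^2=\inp{(I-\Delta)y}y$ and $S^*S-(I-\Delta)=\Delta S^*S\Delta$. Hence $\|Jg\|=\|S\Delta y\|$. Since $Sg$ and $y$ are orthogonal to $1$,
\[
\inp{Jg}{\overline z}=\inp{Sg}1-\inp{S^*Sy}1=\inp{(I-S^*S)y}1=\inp{S\Delta y}{S1}.
\]
Together with $\|\overline z\|=\|S1\|$, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop-gamma}
There is a $\gamma\in\Dm$ with $\gamma(0)\ne0$ and $\int\zeta^n\overline\gamma\,d\mu=0$ for all $n\geqslant1$.
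\end{proposition}

\begin{proof}
The integral conditions say that $T^*\Delta\gamma=0$. If the proposition fails, then $1\perp\ker T^*\Delta$, so there are $g_n\in\Dm$ with $\Delta Tg_n\to1$. Then $\Delta g_n=T^*\Delta Tg_n\to0$, and $Jg_n\to\overline z$ by Lemma \ref{lem-J}. The relation $UTg=zU(g+\Delta g)$, applied to $g$ and to $Tg$, gives
\[
JTg=zJg+zU\Delta g-|z|^2U\Delta Tg.
\]
Hence $JTg_n\to z\overline z-|z|^2=0$. By Lemma \ref{lem-J}, and since $S$ is bounded below, $\Delta T^2g_n\to0$. But then $\Delta Tg_n=T^*\Delta T^2g_n\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-singular}
If $\mu$ is singular, then $\mu$ is carried by two antipodal points.
\end{proposition}

\begin{proof}
By the F.\ and M.\ Riesz theorem, the polynomials are dense in $L^2(\mu)$, so $X$ has dense range. Let $V$ be the unitary operator of multiplication by $\zeta$ on $L^2(\mu)$. Put $M=I+XX^*$ and $Q=I-S^*S$. From $XT=VX$ and \eqref{eq-alg} we get
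\[
Q=X^*M^{-1}X,\qquad XS=VM^{-1}X.
\]

For $f,g\in\Dm$,
\[
0\leqslant\int(1-|z|^2)\,|Uf+\overline zUg|^2d\nu=\inp{Qf}f+2\re\inp{QSf}g+\inp{QSg}{Sg}.
\]
In terms of $\xi=Xf$ and $\eta=M^{-1}Xg$, this reads
\[
\inp{M^{-1}\xi}\xi+2\re\inp{M^{-1}\xi}{V^*\eta}+\inp{M^{-1}V\eta}{V\eta}\geqslant0.
\]
By density, this holds for all $\xi,\eta\in L^2(\mu)$. The choice $\xi=-V^*\eta$ gives $V^*M^{-1}V\geqslant VM^{-1}V^*$. Taking inverses, we obtain
\begin{equation}\label{eq-ineq}
VMV^*-V^*MV\geqslant0.
\end{equation}

Write $u\otimes u$ for the operator $\inp\cdot uu$. Since $T(I-Q)T^*$ is the projection onto $\{1\}^\perp$, we have $I-TT^*=1\otimes1-TQT^*$. With $C=XQX^*$, it follows that
\begin{equation}\label{eq-M}
M-VMV^*=X(I-TT^*)X^*=1\otimes1-VCV^*.
\end{equation}
Adding \eqref{eq-M} to its conjugate by $V$, we find
\begin{equation}\label{eq-diff}
VMV^*-V^*MV=C+VCV^*-1\otimes1-\overline\zeta\otimes\overline\zeta.
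\end{equation}

Let $(e_j)$ be an orthonormal basis of $\Dm$, and let $b_j=TQ^{1/2}e_j$. For $w\in\D$ and $\kappa_w=\kappa(\cdot,w)$,
\[
\sum_j|b_j(w)|^2=\inp{TQT^*\kappa_w}{\kappa_w}=1-(1-|w|^2)\kappa(w,w)\leqslant1.
\]
Passing to radial limits, we get $\tr C=\tr VCV^*=\sum_j\|Xb_j\|^2\leqslant\mu(\T)$. So the operator \eqref{eq-diff} has trace at most $0$. By \eqref{eq-ineq} it is positive, and therefore it vanishes.

Consequently $0\leqslant C\leqslant1\otimes1+\overline\zeta\otimes\overline\zeta$, and $C$ has rank at most $2$. But $C=XX^*M^{-1}XX^*$ is injective, so $\dim L^2(\mu)\leqslant2$. Suppose that $\mu$ has two atoms $\zeta_1\ne\pm\zeta_2$. The vanishing of \eqref{eq-diff} says that $M$ commutes with $V^2$. As $\zeta_1^2\neq\zeta_2^2$, it then commutes with $V$. By \eqref{eq-M}, $C$ has rank one, which contradicts its injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sing}]
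Write $\mu=h\,m+\mu_s$ with $\mu_s$ singular. If $h=0$, then (a) holds by Proposition \ref{prop-singular}. Assume that $h\ne0$, and take $\gamma$ from Proposition \ref{prop-gamma}.

By the F.\ and M.\ Riesz theorem, $\gamma=0$ $\mu_s$-almost everywhere, and $f=\overline\gamma h$ belongs to $H^1$. The product $\gamma f$ lies in the Smirnov class, and its boundary function $|\gamma|^2h$ is integrable and nonnegative. So $\gamma f$ is a real-valued $H^1$ function, that is, a constant. This constant is positive, because $\gamma\ne0$ $m$-almost everywhere. After rescaling $\gamma$ we have $\gamma f=1$. Thus $\gamma$ is outer and $h=|\gamma|^{-2}$.

If $\mu_s\ne0$, there is a $\zeta_0\in\T$ such that $\gamma(\zeta_0)=0$ and $\gamma/(z-\zeta_0)\in H^2$. By the Cauchy-Schwarz inequality,
\[
\frac1{|\zeta-\zeta_0|}=\Big|\frac{\gamma(\zeta)}{\zeta-\zeta_0}\Big|\,h(\zeta)^{1/2}
\]
is integrable over $\T$, which is false. Hence (b) holds.

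For the last assertion, note that (b) implies $\log h\in L^1(m)$, and that (a) implies subnormality by \cite[Theorem 2.4]{CGR}.
\end{proof}

\section{Dirichlet-type spaces associated with rational densities}

Let $d\mu=h\,dm$ be as in Theorem \ref{thm-rat}. Let $R$ be the monic polynomial of degree $N$ whose zeros are the poles of $h$ in $\D$. Let $\A$ be the algebra of functions holomorphic near $\overline\D$, and put
\[
\Sigma=\{0\}\cup\{b\in\D:h(b)=0\}.
\]
All poles of $\psi$ in $\D$ lie in $\Sigma$.

The Gram matrix of the monomials is $\inp{z^j}{z^n}=\delta_{jn}+\min(j,n)\hat h(n-j)$. Comparing this with \eqref{eq-Lambda} gives $\Lambda g=\sum_n\inp g{z^n}z^n$ for $g\in\A$. (Thus $\Lambda$ implements the Cauchy duality of $\Dm$; compare \cite{Luo}.) The operator $\Lambda$ maps $\A$ into itself, and
\begin{equation}\label{eq-dual}
\inp gf_{\Dm}=\inp g{\Lambda f}_{H^2},\qquad f,g\in\A.
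\end{equation}
If $g\in R\A$, then $hg\in\A$, and $\Lambda$ acts as a differential operator:
\begin{equation}\label{eq-local}
\Lambda g=\chi g+z(hg)'=\nabla(zhg),\qquad\text{where }\nabla u=\partial u+\psi u.
\end{equation}
Here $\partial=\partial/\partial z$.

Suppose that $h$ is admissible. Then $0$ is neither a pole nor a zero of $h$, for $\psi$ would have residue $-1$ at $0$ in the first case and a multiple pole in the second. Since the residues of $\psi$ are real, $\omega_1=\exp(2\re\int\psi\,dz)$ is single-valued on $\overline\D\setminus\Sigma$. On $\T$ we have $h=2\re\varphi$, and so
\[
\frac d{d\theta}\log\omega_1=-2\im(z\psi)=\frac{2\im(z\varphi')}h=-\frac d{d\theta}\log h.
\]
Thus $\log(\omega_1/\omega)$ is harmonic in $\D$ and constant on $\T$, hence constant. We conclude that
\[
\partial\omega=\psi\omega\ \text{ on }\D\setminus\Sigma,\qquad \omega=1/h\ \text{ on }\T.
\]

In particular $\omega\nabla u=\partial(u\omega)$, and Green's formula gives
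\begin{equation}\label{eq-green}
\int_\D(\nabla u)\,\omega\,dA=\int_\T\overline z\,u\,h^{-1}\,dm .
\end{equation}
The left side is a principal value, obtained by removing discs of radius $\varepsilon\to0$ about the points of $\Sigma$. We use \eqref{eq-green} for functions $u$ that are smooth on $\overline\D\setminus\Sigma$ and that, near each $p\in\Sigma$, are either smooth or a smooth multiple of $(z-p)/(\overline z-\overline p)$. For such $u$, the leading term of the integral over $|z-p|=\varepsilon$ vanishes by symmetry, and the rest is $O(\varepsilon^{2+2\beta_p})$. Here $\beta_p=0$ if $p$ is not a pole of $\psi$. Taking $u=zhg\overline f$, we obtain
\begin{equation}\label{eq-flat}
\int_\D\Lambda g\,\overline f\,\omega\,dA=\inp gf_{H^2},\qquad g\in R\A,\ f\in\A.
\end{equation}

\begin{lemma}\label{lem-flat}
If $S$ is subnormal, then $h$ is admissible, and $\nu$ is the sum of $\omega\,dA$ and possibly some point masses. Each point mass lies at a multiple zero of $h$. Moreover, $\chi$ vanishes at every multiple zero of $h$ in $\D$.
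\end{lemma}

\begin{proof}
By Theorem \ref{thm-sing}, $1/h$ is integrable, so $h>0$ on $\T$. If $f\in\Dm$ and $\sum_n|\inp f{z^n}|<\infty$, then $f=\sum_n\inp f{z^n}S^n1$, because both sides have the same inner product with every monomial. Hence, for $f,g\in\A$,
\begin{equation}\label{eq-U}
Ug=\Lambda g,\qquad U\Delta g=P_+(hg),\qquad \int\Lambda g\,\overline f\,d\nu=\inp gf_{H^2}.
\end{equation}
Apply the last identity to $g\in R\A$ and use \eqref{eq-local}. It shows that
\begin{equation}\label{eq-weak}
\int\big(\chi Ru+z\,\partial(hRu)\big)\,d\nu=\int_\T Ru\,dm
\end{equation}
for every polynomial $u$ in $z$ and $\overline z$. By approximation, this holds for all $u\in C^1(\C)$.

Take $u=(1-|z|^2)|z|^{2n}v$ with $v\in C^1(\C)$, and let $n\to\infty$. Bounded convergence gives $\int_\T hRv\,d\nu=0$. Therefore $\nu(\T)=0$.

Next let $\Sigma'$ be the union of $\Sigma$ and the zeros of $R$. Take $u=v/(zhR)$ with $v\in C_c^\infty(\D\setminus\Sigma')$. Then \eqref{eq-weak} becomes $\int\nabla v\,d\nu=0$, that is, $\partial\nu=\psi\nu$ on $\D\setminus\Sigma'$ in the sense of distributions. Locally, put $F=\exp\int\psi\,dz$. By Weyl's lemma, $\nu/|F|^2$ is an antiholomorphic function. It is real, so it is locally constant.

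Thus $\nu=\omega_1\,dA$ on the connected set $\D\setminus\Sigma'$, where $\omega_1$ is either identically zero or everywhere positive. The first case is impossible, since $P^2(\nu)$ is infinite-dimensional. So $\log\omega_1$ is a single-valued determination of $2\re\int\psi\,dz$, and the residues of $\psi$ are real. At a multiple pole of $\psi$, the function $\omega_1$ would grow exponentially in a sector. As $\omega_1$ is integrable, the poles are simple and the residues exceed $-1$. Hence $h$ is admissible, and $\nu=k\,\omega\,dA+\sum_{p\in\Sigma'}\tau_p\delta_p$ for some $k>0$ and $\tau_p\geqslant0$.

Comparing \eqref{eq-flat} with \eqref{eq-U}, we get
\[
(1-k)\inp gf_{H^2}=\sum_{p\in\Sigma'}\tau_p\,\Lambda g(p)\overline{f(p)},\qquad g\in R\A,\ f\in\A.
\]
Choosing $f=g\ne0$ that vanishes on $\Sigma'$ gives $k=1$. So if $\tau_p>0$, then $\Lambda(Rg)(p)=0$ for all $g\in\A$. Now
\[
\Lambda(Rg)=(\chi R+z(hR)')g+zhRg',
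\]
and both coefficients must vanish at $p$. The first equals $R(0)\ne0$ at the origin, so $p\ne0$. The second then forces $h(p)=0$, and the first gives $\chi(p)+ph'(p)=0$. At a simple zero of $h$ this would mean $\beta_p=-1$. So $p$ is a multiple zero. Finally, $\chi$ vanishes at each multiple zero of $h$ because the poles of $\psi$ are simple.
\end{proof}

The next proof plays Lemma \ref{lem-J} against the one-variable Bochner-Kodaira identity for the weight $\omega$, familiar from the $L^2$ theory of $\overline\partial$.

\begin{proposition}\label{prop-two}
If $S$ is subnormal, then $\nu=\omega\,dA$ and $N\leqslant2$.
\end{proposition}

\begin{proof}
Write $a=1-|z|^2$ and $c_0=1/\gamma(0)$. Note that $\gamma$ and $1/\gamma$ belong to $\A$. In this proof $\inp\cdot\cdot$ denotes integration against $\nu$, with principal values as in \eqref{eq-green}. By \eqref{eq-alg} and \eqref{eq-U},
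\[
Jg=a\Lambda g-|z|^2P_+(hg),\qquad g\in\A.
\]

\emph{Step 1: a function attached to each zero of $h$.} Let $b\in\D$ be a zero of $h$, and put $g_b=\gamma/(z-b)$. On $\T$ we have $hg_b=1/(\overline\gamma\,(z-b))$. Hence $P_+(hg_b)=0$ and $P_+(zhg_b)=c_0$. Choose a polynomial $q_b$ that interpolates $g_b$ at the zeros of $R$, with multiplicity. Then $h(g_b-q_b)\in\A$, and
\[
G_b:=zh(g_b-q_b)=-zP_+(hq_b)=c_0-P_+(zhq_b).
\]
The function $G_b$ vanishes on $\Sigma\setminus\{b\}$ and at all atoms of $\nu$.

Put $w_b=c_0\overline z-Jq_b$, which belongs to $\A+\overline z\A$. By Lemma \ref{lem-J} and polarization,
\begin{equation}\label{eq-w}
w_b\perp\A,\qquad\inp{w_b}{w_{b'}}=\inp{zG_b}{zG_{b'}}.
\end{equation}

Let $Y_b=\nabla(aG_b)$ off $\Sigma$ and $Y_b=0$ on $\Sigma$, and put $y_b=Y_b-w_b$. The computation in \eqref{eq-local} gives $\nabla G_b=\chi g_b-\Lambda q_b$. So, off $\Sigma$, we have $Y_b=a\chi g_b-Jq_b$ and
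\begin{equation}\label{eq-y}
y_b=\frac{a\chi\gamma}{z-b}-c_0\overline z.
\end{equation}
Since $P_+(h\gamma)=c_0$, we have $J\gamma=a\chi\gamma-c_0|z|^2$. Therefore
\begin{equation}\label{eq-d}
(z-b)y_b=d_b:=J\gamma+c_0b\,\overline z.
\end{equation}
This also holds at any atom $p$ of $\nu$. Indeed, if $p\ne b$, then $G_b$ has a multiple zero at $p$, so $Y_b$ is continuous there. If $p=b$, both sides vanish because $\chi(b)=0$.

\emph{Step 2: orthogonality.} Formula \eqref{eq-green} with $u=aG_b\overline f$ shows that $Y_b\perp\A$. Hence $y_b\perp\A$. Also $d_b\perp\A$ by Lemma \ref{lem-J}, so $zy_b=by_b+d_b\perp\A$. Thus
\begin{equation}\label{eq-perp}
y_b\perp\A+\overline z\A.
\end{equation}

We claim that
\begin{equation}\label{eq-null}
\inp{y_b}{y_{b'}}=0\quad\text{if }b\ne b',\text{ or if }b=b'\text{ and }\chi(b)=0.
\end{equation}
In the first case, $Y_{b'}$ has at worst a simple pole at $b'$, where $G_b$ vanishes. In the second case, $Y_{b'}$ extends smoothly across $\Sigma$. So \eqref{eq-green} applies to $u=aG_b\overline{Y_{b'}}$, and it also applies to $u=a\overline{G_b}\,zG_{b'}$. Since $\overline\partial Y_{b'}=-\nabla(zG_{b'})$, these two choices give
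\[
\inp{Y_b}{Y_{b'}}=\int_\D aG_b\,\overline{\nabla(zG_{b'})}\,\omega\,dA=\int_\D zG_b\,\overline{zG_{b'}}\,\omega\,dA=\inp{w_b}{w_{b'}}.
\]
The last equality uses \eqref{eq-w} and the vanishing of $G_b$ at the atoms. On the other hand, \eqref{eq-perp} gives $\inp{Y_b}{Y_{b'}}=\inp{y_b}{y_{b'}}+\inp{w_b}{w_{b'}}$. This proves \eqref{eq-null}.

\emph{Step 3: conclusion.} Suppose that $\chi(b)=0$. Then $y_b$ is bounded, and by \eqref{eq-null} it is zero almost everywhere. So the continuous function $d_b$ vanishes on $\D$. This is false, as $d_b(0)=\gamma(0)$. Hence $\chi(b)\ne0$ at every zero $b$ of $h$ in $\D$. By Lemma \ref{lem-flat}, these zeros are simple and $\nu=\omega\,dA$. By the argument principle there are $N$ of them.

Consider the bounded functions $Z_b=(\overline z-\overline b)y_b$. Clearly $\|Z_b\|=\|d_b\|$. For $b\ne b'$, equations \eqref{eq-d}, \eqref{eq-perp} and \eqref{eq-null} give
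\begin{align*}
\inp{Z_b}{Z_{b'}}&=\inp{(z-b')y_b}{(z-b)y_{b'}}\\
&=\inp{d_b+(b-b')y_b}{d_{b'}+(b'-b)y_{b'}}=\inp{d_b}{d_{b'}}.
\end{align*}
So the families $(Z_b)$ and $(d_b)$ have the same Gram matrix. Its rank is at most $2$, since each $d_b$ lies in the span of $J\gamma$ and $\overline z$. But the $Z_b$ are linearly independent: by \eqref{eq-y}, $Z_b$ has no limit at $b$, while all the other $Z_{b'}$ do. Hence $N\leqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rat}]
Necessity follows from Lemma \ref{lem-flat}, Proposition \ref{prop-two} and the identity $Ug=\Lambda g$.

Conversely, let $h$ be admissible, assume \eqref{eq-gram}, and put $\nu=\omega\,dA$. The Hermitian form
\[
(g,f)\mapsto\int\Lambda g\,\overline{\Lambda f}\,d\nu-\inp gf_{\Dm}
\]
on $\A$ vanishes when $g\in R\A$, by \eqref{eq-dual} and \eqref{eq-flat}. By \eqref{eq-gram} it vanishes on the polynomials of degree less than $N$, which complement $R\A$. So it vanishes identically, and $\Lambda$ extends to an isometry $U:\Dm\to P^2(\nu)$.

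The weight $\omega$ is integrable, and it is bounded above and below near $\T$. Hence $P^2(\nu)$ is the Bergman space with an equivalent norm, and Taylor coefficients are continuous on it. For a polynomial $g$, the finite sum $\inp gF_{H^2}=\sum_n\hat g(n)\overline{\hat F(n)}$ is therefore continuous in $F\in P^2(\nu)$.

Let $\mathcal N$ be the closed span of $\{Rz^n:n\geqslant0\}$ in $\Dm$. It has codimension at least $N$, since its elements vanish at the zeros of $R$ with multiplicity. If $F\in P^2(\nu)$ is orthogonal to $U\mathcal N$, then \eqref{eq-flat} gives $\inp{Rz^n}F_{H^2}=0$ for all $n$. This is a linear recurrence of order $N$ for the coefficients of $F$. So $U\mathcal N$ has codimension at most $N$, and $U$ is onto.

By \eqref{eq-dual} and density, $\inp{Ug}F=\inp gF_{H^2}$ for all polynomials $g$ and all $F\in P^2(\nu)$. In particular,
\[
\inp{Ug}{z^n}=\hat g(n)=\inp{Ug}{US^n1}.
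\]
Hence $US^n1=z^n$ for all $n$, and $U$ carries $S$ to multiplication by $z$ on $P^2(\nu)$.
\end{proof}

\section{Dirichlet-type spaces associated with Poisson kernels}

\begin{proof}[Proof of Theorem \ref{thm-new}]
Let $h$ be admissible of order one. Its pole in $\D$ is not $0$, so after a rotation it is some $r\in(0,1)$. Then
\[
h(z)=k+\frac{t\,rz}{1-rz}+\frac{\overline t\,r}{z-r}
\]
with $k$ real and $t\neq0$. The residue of $\psi$ at $0$ is $1/h(0)-1$, so $c=h(0)=k-\overline t$ is positive. Thus $t$ is real and $h=c+tP_r$.

(i) For any $h>0$ of this form, the unique zero of $h$ in $\D$ is real. As $h(0)=c>0$, it is the positive number $b$ of the statement, and
\[
h(z)=\frac{cr}b\,\frac{(z-b)(1-bz)}{(z-r)(1-rz)},\qquad\chi(z)=1-\frac{trz}{(1-rz)^2}.
\]
Consequently
\[
bh'(b)=-\frac{cr(1-b^2)}{(r-b)(1-rb)},\qquad\chi(b)=1-\frac{cr(r-b)}{(1-r^2)(1-rb)}.
\]
The residue $\chi(b)/(bh'(b))$ of $\psi$ at $b$ is therefore the number $\beta$ in \eqref{eq-beta}. So $h$ is admissible if and only if $\beta>-1$. In that case the left side of \eqref{eq-mass} is $\int\omega\,dA$. Since $\Lambda1=1$, condition \eqref{eq-gram} is \eqref{eq-mass}, and Theorem \ref{thm-rat} applies.

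(ii) Fix $c<1-r^2$, and use $b\in(0,r]$ as the parameter; it corresponds to $t\in[0,\infty)$. Let $\mathfrak m(b)$ be the left side of \eqref{eq-mass}. We have
\[
\beta(r)=0,\qquad\beta'(r)=\frac1{cr},\qquad\beta(0)=\frac1{1-r^2}-\frac1c-1<-1.
\]
Let $b_0$ be the largest point of $(0,r)$ at which $\beta=-1$. The function $\mathfrak m$ is continuous on $(b_0,r]$, and $\mathfrak m(r)=1$. By Fatou's lemma, $\mathfrak m(b)\to\infty$ as $b\downarrow b_0$.

We compute the derivative of $\mathfrak m$ at $r$. With $s=|(z-b)/(1-bz)|$, we have $s^{2\beta}=1+\beta\log s^2+O(\beta^2/s)$ uniformly for small $\beta$. This justifies differentiation under the integral sign. By the mean value property and Jensen's formula,
\begin{align*}
\mathfrak m'(r)&=\frac1c\int_\D\Big(\frac1r+2\re\frac z{1-rz}+\frac1{cr}\log\Big|\frac{z-r}{1-rz}\Big|^2\Big)|z|^{2/c-2}dA\\
&=\frac1r+\frac1{c^2r}\int_0^1x^{1/c-1}\log\max(x,r^2)\,dx=\frac1r-\frac{1-r^{2/c}}r>0.
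\end{align*}
Thus $\mathfrak m(b)<1$ for $b$ slightly less than $r$. By the intermediate value theorem, $\mathfrak m(b)=1$ for some $b\in(b_0,r)$. Now apply (i).

(iii) Let $c=1/2$ and $t=r^2/(1-2r^2)$, so that $0<b<r$. By the formulas in (i), $\beta>-1$ is equivalent to $r(1-rb)>2(1-r^2)(r-b)$, that is, to
\[
b>b_1:=\frac{r(1-2r^2)}{2-3r^2}.
\]
The function $(r-x)(1-rx)-2t(1-r^2)x$ decreases on $[0,r]$ and vanishes at $b$. Its value at $b_1\in(0,r)$ is $2r(1-r^2)(1-2r^2)^2/(2-3r^2)^2>0$. Hence $b>b_1$, and $h$ is admissible.

To verify \eqref{eq-mass}, put
\[
g(z)=1+\frac{2rt}z-\frac t{z^2}=\frac{(z-r)(z+t/r)}{z^2}.
\]
Then
\[
zhg'=\frac{t(1-rz)}{z^2}+\frac{2t^2(1-r^2)}{z(z-r)},\qquad z(h-\varphi)'g=-\frac{t(rz+t)}{z(z-r)}.
\]
Using $t(1-2r^2)=r^2$, we obtain
\[
\nabla(zhg)=g+zhg'+z(h-\varphi)'g=1.
\]
The function $zhg$ is holomorphic on $\overline\D$ except for a simple pole at $0$, where $\omega=O(|z|^2)$. So \eqref{eq-green} remains valid for $u=zhg$, and it gives
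\[
\int_\D\omega\,dA=\int_\T g\,dm=1.
\]
By (i), $\Mz'$ is subnormal.
\end{proof}

\end{document}
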